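\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\sL}{{\mathsf L}}
\newcommand{\sH}{{\mathsf H}}
\newcommand{\Dom}{\mathop{\rm Dom}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}

\begin{document}

\title{Absence of spectral gaps for massless Dirac operators
with general scalar potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Schmidt and Umeda asked whether the spectrum of the massless Dirac operator
in dimension $d=2$ or $3$ is the whole real line for every real, locally
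square-integrable potential. We show that this is so for every potential in
$\sL^d_{loc}$, which settles the planar case. For $d=3$ we give a periodic
potential, lying in $\sL^p_{loc}$ for all $p<3$, for which a self-adjoint
realization has a gap. The positive result comes from a sharp local bound:
at every energy, every bounded convex domain supports an approximate
eigenfunction whose squared error is at most the first Dirichlet eigenvalue of
the domain, and only the constant potential equal to that energy is extremal.
We also prove that the spectral projection of an interval is never
localized.
\end{abstract}

\section{Introduction}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and
$\alpha_j=\left(\begin{smallmatrix}0&\sigma_j\\ \sigma_j&0\end{smallmatrix}\right)$.
This paper concerns the operators
\begin{align}
H_2&=-i(\sigma_1\partial_1+\sigma_2\partial_2)+q(x)
&&\text{in } \sL^2(\R^2;\C^2),\\
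H_3&=-i(\alpha_1\partial_1+\alpha_2\partial_2+\alpha_3\partial_3)+q(x)
&&\text{in } \sL^2(\R^3;\C^4).
\end{align}
Throughout, $d\in\{2,3\}$ and $q\in\sL^2_{loc}(\R^d)$ is real-valued. The
symbol $H_d$ stands for the closure of the symmetric operator defined on
$C_0^\infty$.

The operator $H_2$ models graphene, and the surface of a topological
insulator, in an electrostatic field. It is therefore natural to ask whether
$q$ can open a gap in the spectrum. Schmidt and Umeda \cite[Section 4]{SU}
posed this question for general $q\in\sL^2_{loc}$. They proved that an energy
with a polynomially bounded eigensolution belongs to the spectrum. They also
proved that there is no gap if, on a sequence of balls with radii tending to
infinity, $q$ is close in the mean to a function of one, possibly slightly
curved, coordinate \cite[Theorems 4.1--4.3]{SU}. These hypotheses allow
approximate solutions to be written down explicitly. They do not cover a
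general periodic or random potential.

We have three aims. The first is to answer the question. For every
$q\in\sL^d_{loc}$, the operator $H_d$ is self-adjoint and
$\sigma(H_d)=\R$ (Theorems \ref{th:sa} and \ref{th:spec}). Thus the answer is
affirmative for $d=2$. For $d=3$ it is negative for some self-adjoint
realizations, and the exponent $3$ cannot be lowered (Theorem \ref{th:gap}).
The second aim is to find the best possible local form of this result. Every
bounded convex domain $\Omega$ supports, at every energy $\lambda$, a non-zero
spinor with
\[
\|(H_d-\lambda)f\|^2\le\Lambda(\Omega)\,\|f\|^2,
\]
where $\Lambda(\Omega)$ is the lowest eigenvalue of the Dirichlet Laplacian.
The constant is optimal for each $\Omega$, and we determine the case of
equality (Theorem \ref{th:main}). The third aim is to exclude mobility gaps:
no spectral projection of an interval is localized, in a weighted sense with
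an optimal exponent (Theorem \ref{th:deloc}).

\medskip

The topological mechanism behind these results is known. Nomura, Koshino and
Ryu \cite{NKR} argued on physical grounds, from the spectral flow of Kramers
pairs, that a scalar potential cannot localize a single Dirac cone. For
bounded potentials, the bare absence of gaps is a consequence one expects
from Roe's coarse index theory \cite{Roe}, in its real form if $d=2$, and we
claim no credit for this principle. The idea of bounding Dirac eigenvalues
uniformly in an external field, by comparison with an operator forced to have
a kernel, is due to Vafa and Witten \cite{VW}; see \cite{Her} for a sharp
version on spheres. Our comparison operator is of the type studied by Callias
\cite{Cal} for $d=3$, and by Jackiw and Rossi \cite{JR} and Fu and Kane
\cite{FK} for $d=2$. It is also a spectral localizer, cf.\ \cite{SBS}.
Delocalization has been derived from integer invariants for Landau
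Hamiltonians \cite{GKS} and for boundary states of lattice models \cite{PSB}.

To our knowledge, the sharp bound and its equality case, the results at the
critical exponent, the weighted form of delocalization and the counterexample
are new. The sharp constant is obtained by building the comparison operator
from the log-concave Dirichlet ground state of $\Omega$. The critical exponent
in the plane is reached by means of Wente's inequality.

\section{Quaternionic spinors and zero modes}

Let $\HH$ be the real span of the identity matrix and $e_j=-i\sigma_j$,
$j=1,2,3$. This is the algebra of quaternions, with $e_1e_2=e_3$. We write
$h=h_0+\vec h$, $\vec h=\sum_{j=1}^3h_je_j$, and
$\langle h,k\rangle={\rm Re}(\bar hk)$. A vector $x\in\R^d$ is identified with
$\sum_{j\le d}x_je_j$. Multiplication by an imaginary quaternion, from either
side, is skew-symmetric.

The map $h\mapsto h\binom10$ is a real-linear isometry of $\HH$ onto $\C^2$.
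It turns multiplication by $i$ into right multiplication by $-e_3$, and
$-i\sigma\cdot\nabla$ into
\[
D=\sum_{j=1}^de_j\partial_j .
\]
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the real inner
product of $\sL^2(\R^d;\HH)$, and $\|\cdot\|_p$ for the $\sL^p$ norm. Note that
$\|Df\|=\|\nabla f\|$ for $f\in\sH^1$.

Let $T_q$ be the closure of $D+q$ on $C_0^\infty(\R^d;\HH)$. A constant unitary
change of basis in $\C^4$ gives
\begin{equation}\label{eq:blocks}
H_2\cong T_q,\qquad H_3\cong T_q\oplus(-T_{-q}),
\end{equation}
so it suffices to study $T_q$. Since $q$ is real and scalar, $T_q$ commutes
with right multiplication by constant quaternions. The domain of $T_q^*$
consists of those $f\in\sL^2$ for which the distribution $(D+q)f$ is in
$\sL^2$.

For a unit vector $v$, the map $h\mapsto vhv$ changes the sign of $1$ and of
$v$, and fixes their orthogonal complement. Hence
$\langle h,vhv\rangle=2|v\times\vec h|^2-|h|^2$. If $M$ is a real symmetric
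$d\times d$ matrix with eigenvalues $\mu_k$ and orthonormal eigenvectors $v_k$,
it follows that
\[
\sum_{j,k}M_{jk}\langle h,e_jhe_k\rangle=2Q_M(h)-(\tr M)|h|^2,
\qquad
Q_M(h):=\sum_{k=1}^d\mu_k|v_k\times\vec h|^2 .
\]
In particular, $Q_M(h)$ is jointly continuous in $M$ and $h$. It is
non-negative if $M\ge0$. If $M$ is positive definite, it vanishes only for
real $h$, because $d\ge2$.

Put ${\mathcal X}=\{f\in\sH^1(\R^d;\HH):|x|f\in\sL^2\}$. This space is
compactly embedded in $\sL^2$. Let $\Phi\in C^1(\R^d;\R^d)$ have a bounded,
symmetric Jacobian matrix $M(x)$. For $f\in C_0^\infty$ we have
\[
(Df,f\Phi)=(f,D(f\Phi))=-(f\Phi,Df)+\sum_j(f,e_jf\,\partial_j\Phi).
\]
By density,
\begin{equation}\label{eq:cross}
2(Df,f\Phi)=\int_{\R^d}\big(2Q_M(f)-(\tr M)|f|^2\big)\,dx
\qquad(f\in{\mathcal X}).
\end{equation}

The next lemma is the only topological ingredient of the paper. It is a simple
case of the index theorem of \cite{Cal} if $d=3$, and of the mod 2 index of
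\cite{AS} if $d=2$. We give a direct proof.

\begin{lem}\label{lem:zero}
Let $\Phi:\R^d\to\R^d$ be measurable, with $\Phi(x)-\kappa x$ bounded for some
$\kappa>0$. Let $V$ be a bounded symmetric operator in $\sL^2(\R^d;\HH)$ which
commutes with right multiplication by constants. Then there is
$f\in{\mathcal X}$ with $\|f\|=1$ and
\[
(D+V)f+f\Phi=0 .
\]
\end{lem}

\noindent{\bf Proof.}
Define $A_\pm f=Df\pm\kappa fx$ on $\mathcal X$. By (\ref{eq:cross}),
\begin{equation}\label{eq:osc}
\|A_\pm f\|^2=\|\nabla f\|^2+\kappa^2\||x|f\|^2
\pm\kappa\sum_{a=0}^3s_a\|f_a\|^2,
\end{equation}
where $(s_0,\dots,s_3)$ equals $(-2,0,0,2)$ if $d=2$ and $(-3,1,1,1)$ if $d=3$.
Thus $A_\pm$ are closed, and their graph norms are equivalent to the norm of
$\mathcal X$. If $g\in\Dom(A_+^*)$, then $g\in\sH^1_{loc}$, and its cut-offs
$\chi(x/n)g$ converge to $g$ in the graph norm. Here $\chi\in C_0^\infty$
equals $1$ near $0$. Hence $A_+^*=A_-$, and $A_+:{\mathcal X}\to\sL^2$ is a
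Fredholm operator.

The lowest eigenvalue of $-\Delta+\kappa^2|x|^2$ is $d\kappa$, and it is
simple. So (\ref{eq:osc}) gives $\ker A_+=\R\,e^{-\kappa|x|^2/2}$, and also
$\ker A_-=\{0\}$ if $d=3$. Let $Bf=Vf+f(\Phi-\kappa x)$. This operator is
bounded in $\sL^2$, and therefore compact from $\mathcal X$ to $\sL^2$. If
$d=3$, then $A_++B$ has index $1$, and the assertion follows.

If $d=2$, let $Jf=fe_3$. Then $J^*=-J$. Moreover, $J$ commutes with $D$ and
$V$, and anticommutes with right multiplication by vectors in $\R^2$. Hence
$K_t=J(A_++tB)$, $0\le t\le1$, is a real skew-adjoint operator with compact
resolvent. The non-zero eigenvalues of its complexification occur in conjugate
pairs of equal multiplicity. The total multiplicity in a small disc about $0$
is locally constant in $t$. The parity of $\dim\ker K_t$ is therefore
independent of $t$. It is odd at $t=0$, so $\ker K_1\ne\{0\}$.
$\;\blacksquare$

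\section{Essential self-adjointness}

\begin{thm}\label{th:sa}
If $q\in\sL^d_{loc}(\R^d;\R)$, then $H_d$ is self-adjoint.
\end{thm}

For $d=3$ this is standard. For $d=2$ the Kato--Rellich theorem is not
available, since $q$ need not map $\sH^1$ into $\sL^2_{loc}$. We shall instead
divide by a solution of the Dirac equation whose modulus is bounded above and
below. The control of this modulus by Wente's inequality comes from the theory
of conformal immersions; see \cite{MS} and, in quaternionic form,
\cite[Lemma 4.3]{OS}. Related regularity results for planar Dirac systems are
proved in \cite{DR}.

Write $\{a,b\}=\partial_1a\,\partial_2b-\partial_2a\,\partial_1b$. Wente's
inequality (\cite{Wen}, \cite[Theorem 3.1.2]{Hel}) states that if $B$ is a
disc, $a,b\in\sH^1(B;\R)$ and $v$ solves $\Delta v=\{a,b\}$ with zero boundary
values, then
\begin{equation}\label{eq:wente}
\|v\|_\infty+\|\nabla v\|_2\le C\|\nabla a\|_2\|\nabla b\|_2
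\end{equation}
with an absolute constant $C$. If $a\in C_0^\infty(\R^2)$ and $b,c$ are smooth,
then $\int c\{a,b\}=\int a\{b,c\}$. Solving $\Delta v=\{b,c\}$ on a large disc
and integrating by parts, we obtain
\begin{equation}\label{eq:wente2}
\Big|\int_{\R^2}c\,\{a,b\}\,dx\Big|
\le C\|\nabla a\|_2\|\nabla b\|_2\|\nabla c\|_2 .
\end{equation}

\begin{lem}\label{lem:gauge}
There is $\delta>0$ with the following property. If $q\in C_0^\infty(\R^2;\R)$
and $\|q\|_2\le\delta$, then $(D+q)g=0$ has a smooth solution with bounded
gradient such that $\frac12\le|g|\le2$, $\|\nabla g\|\le2\delta$ and
\begin{equation}\label{eq:coer}
\Big\|\sum_{j=1}^2e_j\,g\,\partial_jw\Big\|\ge\frac14\|\nabla w\|
\qquad(w\in\sH^1(\R^2;\HH)).
\end{equation}
\end{lem}

\noindent{\bf Proof.}
The function $E(x)=-x/(2\pi|x|^2)$ is a fundamental solution of $D$. By the
Hardy--Littlewood--Sobolev inequality,
$\|E*(qh)\|_4\le C\|q\|_2\|h\|_4$. For small $\delta$ and $0\le t\le1$, the
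equation $h_t=-tE*(q+qh_t)$ thus has a unique solution in $\sL^4$, which
depends continuously on $t$. As $q$ is bounded with compact support, the
equation shows that $t\mapsto h_t$ is also continuous in $\sL^\infty$. The
function $g_t=1+h_t$ solves $(D+tq)g_t=0$ and is smooth by elliptic
regularity. At infinity, $h_t=O(|x|^{-1})$ and $\nabla h_t=O(|x|^{-2})$.
Consequently $\|\nabla g_t\|=\|Dg_t\|\le\delta\|g_t\|_\infty$.

Suppose that $\frac12\le|g_t|\le2$ for some $t$, and write $g_t=e^u\gamma$
with $u$ real and $|\gamma|=1$. Then $\|\nabla\gamma\|\le4\delta$, and
$\sum_je_j(\gamma\,\partial_ju+\partial_j\gamma)+tq\gamma=0$. Taking inner
products with $e_1\gamma$ and $e_2\gamma$ removes the potential and gives
\[
\partial_1u=-\langle\partial_2\gamma,e_3\gamma\rangle,\qquad
\partial_2u=\langle\partial_1\gamma,e_3\gamma\rangle .
\]
Hence $\Delta u=2\langle\partial_1\gamma,e_3\partial_2\gamma\rangle$, which is a
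linear combination of Jacobians $\{\gamma_a,\gamma_b\}$. Since $u\to0$ at
infinity, (\ref{eq:wente}) and the maximum principle on large discs give
$\|u\|_\infty\le C\delta^2$. For small $\delta$ this implies
$\frac23\le|g_t|\le\frac32$. As $g_0=1$, the bounds $\frac12\le|g_t|\le2$ hold
for all $t\in[0,1]$ by continuity.

Take $g=g_1=e^u\gamma$, and put $\nu=\bar\gamma e_3\gamma$. Then $\nu$ is
imaginary, $\|\nabla\nu\|\le8\delta$, and
\[
|e_1\gamma\,\partial_1w+e_2\gamma\,\partial_2w|^2
=|\nabla w|^2-2\langle\partial_1w,\nu\,\partial_2w\rangle .
\]
The last term is a linear combination of products $\nu_c\{w_a,w_b\}$. For
$w\in C_0^\infty$, its integral is at most $C\delta\|\nabla w\|^2$ in modulus,
by (\ref{eq:wente2}). For small $\delta$ we obtain (\ref{eq:coer}), first on
$C_0^\infty$ and then on $\sH^1$ by density.
$\;\blacksquare$

\begin{lem}\label{lem:loc}
Let $U\subset\R^d$ be open and let $q\in\sL^d_{loc}(U)$. If $f\in\Dom(T_q^*)$
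has compact support in $U$, then $f\in\Dom(T_q)$.
\end{lem}

\noindent{\bf Proof.}
{\it Step 1. If $q\in\sL^d(\R^d)$ has sufficiently small norm, then $T_q$ is
self-adjoint.}

For $d=3$ this follows from $\|qf\|\le C\|q\|_3\|Df\|$ and the Kato--Rellich
theorem. For $d=2$, choose real $q_n\in C_0^\infty$ with $\|q_n\|_2\le\delta$
and $q_n\to q$ in $\sL^2$. Let $g_n$ be the solutions given by Lemma
\ref{lem:gauge}. Along a subsequence, $g_n\to g$ almost everywhere and weakly
in $\sH^1_{loc}$. The limit satisfies $|g|\le2$ and $(D+q)g=0$.

Given $F\in\sL^2$, let $f_n=(T_{q_n}\pm i)^{-1}F\in\sH^1$ and
$w_n=g_n^{-1}f_n\in\sH^1$. Both $\|f_n\|$ and $\|(D+q_n)f_n\|$ are at most
$\|F\|$, and
\[
(D+q_n)f_n=\sum_je_j\,g_n\,\partial_jw_n .
\]
By (\ref{eq:coer}), $(w_n)$ is bounded in $\sH^1$. A weak limit point $w$
satisfies
\begin{equation}\label{eq:onto}
\sum_je_j\,g\,\partial_jw\pm i(gw)=F .
\end{equation}
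For $v\in C_0^\infty(\R^2;\HH)$, the function $gv$ is bounded, compactly
supported and in $\sH^1$. Its mollifications converge in $\sH^1$ and, along a
subsequence, boundedly almost everywhere. Hence $gv\in\Dom(T_q)$ and
$T_q(gv)=\sum_je_jg\,\partial_jv$. Letting $v\to w$ in $\sH^1$, we find that
$gw\in\Dom(T_q)$, and $(T_q\pm i)(gw)=F$ by (\ref{eq:onto}). So $T_q\pm i$ are
onto, and $T_q$ is self-adjoint.

\smallskip
\noindent{\it Step 2. Localization.}

Multiplication by a real function in $C_0^\infty$ preserves $\Dom(T_q^*)$. By
a partition of unity, we may therefore assume that $f$ is supported in an open
ball $B\subset U$ so small that Step 1 applies to $\tilde q=q1_B$. Then there
are $f_n\in C_0^\infty$ converging to $f$ in the graph norm of $T_{\tilde q}$.
Choose $\chi\in C_0^\infty(B;\R)$ equal to $1$ near the support of $f$. Then
$\chi f_n\to f$ and $(D+q)(\chi f_n)\to(D+q)f$ in $\sL^2$.
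$\;\blacksquare$

\medskip
\noindent{\bf Proof of Theorem \ref{th:sa}.}
Any $f\in\Dom(T_q^*)$ is the limit in the graph norm of its cut-offs
$\chi(x/n)f$. These belong to $\Dom(T_q)$ by Lemma \ref{lem:loc}. Hence
$T_q^*=T_q$, and we conclude by (\ref{eq:blocks}).
$\;\blacksquare$

\section{Absence of spectral gaps}

We now come to the main result. It involves only the values of the potential
near the domain under consideration, and the bound does not depend on them.

\begin{thm}\label{th:main}
Let $\Omega\subset\R^d$ be non-empty, open, bounded and convex, and let
$\Lambda(\Omega)$ be the lowest eigenvalue of the Dirichlet Laplacian in
$\Omega$. Let $q\in\sL^2_{loc}(\R^d;\R)$ belong to $\sL^d$ on a neighbourhood
of $\overline\Omega$. Then for every $\lambda\in\R$ there is $f\in\Dom(H_d)$,
supported in $\overline\Omega$, such that $\|f\|=1$ and
\begin{equation}\label{eq:main}
\|(H_d-\lambda)f\|^2\le\Lambda(\Omega).
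\end{equation}
There is such an $f$ with strict inequality in (\ref{eq:main}) if and only if
$q$ differs from $\lambda$ on a subset of $\Omega$ of positive measure.
\end{thm}

For a ball of radius $R$ we have $\Lambda=j_d^2/R^2$, where $j_2=2.4048\ldots$
is the first positive zero of the Bessel function $J_0$, and $j_3=\pi$. By the
spectral theorem, (\ref{eq:main}) then implies that
$\dist(\lambda,\sigma(H))\le j_d/R$ for every self-adjoint extension $H$ of
$H_d$. Letting $R\to\infty$, we obtain the following.

\begin{thm}\label{th:spec}
If $q\in\sL^d_{loc}(\R^d;\R)$, then $\sigma(H_d)=\sigma_{\rm ess}(H_d)=\R$.
More generally, if $q\in\sL^2_{loc}(\R^3;\R)$ belongs to $\sL^3$ on balls of
arbitrarily large radius, then every self-adjoint extension of $H_3$ has
spectrum $\R$.
\end{thm}

\begin{rem}\rm
For $d=2$, Theorem \ref{th:spec} shows that the conclusions of
\cite[Theorem 3.2]{SU} and of the planar versions of
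\cite[Theorems 4.1--4.3]{SU} need no hypothesis other than
$q\in\sL^2_{loc}$. For $d=3$ the corresponding statement holds for
$q\in\sL^3_{loc}$. The results of \cite{SU} also admit certain potentials with
stronger singularities, which Theorem \ref{th:spec} does not cover. By Theorem
\ref{th:gap}, some additional hypothesis is necessary for such potentials.
\end{rem}

To pass from bounded to singular potentials we need a compactness lemma.

\begin{lem}\label{lem:comp}
Let $q\in\sL^d_{loc}(\R^d;\R)$ and $q_n=\max\{-n,\min\{q,n\}\}$. Suppose that
$f_n\in\sH^1$, $\|f_n\|=1$, $\sup_n\|(D+q_n)f_n\|<\infty$ and
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\int_{|x|>R}|f_n|^2\,dx=0 .
\]
Then a subsequence converges in $\sL^2$ to some $f\in\Dom(T_q)$, and along
this subsequence $(D+q_n)f_n\to T_qf$ weakly.
\end{lem}

\noindent{\bf Proof.}
Let $\chi\in C_0^\infty(\R^d;\R)$ have support $K$, and put $h_n=\chi f_n$.
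Then $h_n$ and $(D+q_n)h_n$ are bounded in $\sL^2$. The embedding
$\sH^{1/2}\subset\sL^{2d/(d-1)}$ and H\"older's inequality give
$\|vh\|_{\sH^{-1/2}}\le C\|v\|_d\|h\|_{\sH^{1/2}}$. Splitting $q_n$ according
to whether $|q|\le m$ or not, we get
\begin{align*}
\|h_n\|_{\sH^{1/2}}&\le\|h_n\|+\|Dh_n\|_{\sH^{-1/2}}\\
&\le(1+m)\|h_n\|+\|(D+q_n)h_n\|
+C\|q1_{K\cap\{|q|>m\}}\|_d\,\|h_n\|_{\sH^{1/2}} .
\end{align*}
For large $m$ the last term can be absorbed. So $(f_n)$ is bounded in
$\sH^{1/2}_{loc}$. By Rellich's theorem and the condition at infinity, a
subsequence converges in $\sL^2$ to some $f$. Then $q_nf_n\to qf$ in
$\sL^1_{loc}$, and hence $(D+q_n)f_n\to(D+q)f$ as distributions and weakly in
$\sL^2$. Finally, $f\in\Dom(T_q^*)=\Dom(T_q)$ by Theorem \ref{th:sa}.
$\;\blacksquare$

\medskip
\noindent{\bf Proof of Theorem \ref{th:main}.}
By (\ref{eq:blocks}), it suffices to treat $T_q$ with $\lambda=0$. By Lemma
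\ref{lem:loc}, we may set $q=0$ outside a small neighbourhood of
$\overline\Omega$, so that $q\in\sL^d(\R^d)$. Write $\Lambda=\Lambda(\Omega)$.

\smallskip
\noindent{\it Step 1. Construction of vector fields.}

Let $u>0$ be the Dirichlet ground state of $\Omega$, and let $\phi=-\log u$.
The function $\phi$ is real-analytic in $\Omega$ and tends to $+\infty$ at
$\partial\Omega$. By the theorem of Brascamp and Lieb
\cite[Theorem 6.1]{BL} it is convex. Its Hessian $M$ thus satisfies
\begin{equation}\label{eq:ricc}
M\ge0,\qquad \tr M-|\nabla\phi|^2=-\frac{\Delta u}{u}=\Lambda .
\end{equation}
We replace $\nabla\phi$ by its Moreau--Yosida approximations, cf.\ \cite{Mor}.
For $x\in\R^d$ and $n\ge1$, the strictly convex function
$y\mapsto\phi(y)+\frac n2|x-y|^2$ has a unique minimum point
$y_n(x)\in\Omega$. The map $y_n$ is the inverse of
$y\mapsto y+n^{-1}\nabla\phi(y)$. It is therefore smooth, with Jacobian
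$(I+n^{-1}M)^{-1}$ of norm at most $1$. Put
\[
\Phi_n(x)=\nabla\phi(y_n(x))=n\,(x-y_n(x))\qquad(x\in\R^d).
\]
Then $\Phi_n(x)-nx$ is bounded. The Jacobian of $\Phi_n$ is the symmetric
matrix $M_n=M(I+n^{-1}M)^{-1}$, with $M$ evaluated at $y_n(x)$. In particular,
$0\le M_n(x)\le M(y_n(x))$ and $M_n\le nI$. In view of (\ref{eq:ricc}), the
function $W_n=\Lambda+|\Phi_n|^2-\tr M_n$ satisfies
\begin{equation}\label{eq:W}
W_n(x)\ge\max\big\{0,\;n^2\dist(x,\Omega)^2-dn\big\}\qquad(x\in\R^d).
\end{equation}
For $x\in\Omega$ we have $x=y_n(x+n^{-1}\nabla\phi(x))$, and so
$|y_n(x)-x|\le n^{-1}|\nabla\phi(x)|$. Hence $\Phi_n\to\nabla\phi$ and
$M_n\to M$ locally uniformly in $\Omega$.

\smallskip
\noindent{\it Step 2. The inequality.}

Let $q_n$ be as in Lemma \ref{lem:comp}. By Lemma \ref{lem:zero} there are
$f_n\in{\mathcal X}$ with $\|f_n\|=1$ and
\begin{equation}\label{eq:zm}
(D+q_n)f_n+f_n\Phi_n=0 .
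\end{equation}
We expand the squared norm of the left-hand side. The term
$(q_nf_n,f_n\Phi_n)$ vanishes, since $q_n$ is real and $\Phi_n$ is imaginary.
Using (\ref{eq:cross}), we obtain
\begin{equation}\label{eq:key}
\|(D+q_n)f_n\|^2+\int_{\R^d}W_n|f_n|^2\,dx
+2\int_{\R^d}Q_{M_n}(f_n)\,dx=\Lambda .
\end{equation}
All three terms are non-negative. By (\ref{eq:W}), the integral of $|f_n|^2$
over $\{\dist(x,\Omega)>\rho\}$ tends to $0$ for each $\rho>0$. Lemma
\ref{lem:comp} now gives a subsequence converging in $\sL^2$ and almost
everywhere to some $f\in\Dom(T_q)$, with $\|f\|=1$ and support in
$\overline\Omega$. By weak lower semicontinuity and Fatou's lemma,
\begin{equation}\label{eq:def}
\|T_qf\|^2+2\int_\Omega Q_M(f)\,dx\le\Lambda .
\end{equation}
This proves (\ref{eq:main}). Passing to the limit in (\ref{eq:zm}), we also get
\begin{equation}\label{eq:lim}
(D+q)f+f\nabla\phi=0\quad\text{in }\Omega .
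\end{equation}

\smallskip
\noindent{\it Step 3. The case of equality.}

For each $\xi\in\R^d$, the function $\phi(y)-\xi\cdot y$ attains a minimum in
$\Omega$. So $\nabla\phi$ maps $\Omega$ onto $\R^d$, and by Sard's theorem
$\det M$ is not identically zero. Since $\det M$ is real-analytic, $M$ is
positive definite almost everywhere.

Suppose that the function $f$ of Step 2 satisfies $\|T_qf\|^2=\Lambda$. Then
$Q_M(f)=0$ almost everywhere by (\ref{eq:def}), so $f$ is real-valued. The
imaginary and real parts of (\ref{eq:lim}) read $\nabla f+f\nabla\phi=0$ and
$qf=0$. The first equation shows that $f$ is a non-zero multiple of $u$. The
second then gives $q=0$ almost everywhere in $\Omega$.

Conversely, let $q=0$ almost everywhere in $\Omega$. Any $f\in\Dom(T_q)$
supported in $\overline\Omega$ has $Df=T_qf\in\sL^2(\R^d)$. It therefore
belongs to $\sH^1(\R^d)$ and, since $\Omega$ is a Lipschitz domain, to
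$\sH^1_0(\Omega)$. Thus $\|T_qf\|^2=\|\nabla f\|^2\ge\Lambda\|f\|^2$.
$\;\blacksquare$

\begin{rem}\rm
Theorem \ref{th:main} also bounds the local density of states from below. Let
$q\in\sL^d_{loc}$, let $P$ be the spectral projection of $H_d$ for
$(\lambda-\varepsilon,\lambda+\varepsilon)$, and let $B$ be any ball of radius
$R$. Then
\[
\tr(1_BP1_B)\ge2^{d-1}\Big(1-\frac{j_d^2}{\varepsilon^2R^2}\Big).
\]
Indeed, each block in (\ref{eq:blocks}) provides two test functions $f$ and
$fe_1$ which are orthonormal over $\C$, and each satisfies
$\|(1-P)f\|^2\le j_d^2/(\varepsilon R)^2$. Packing balls of radius
$2j_d/\varepsilon$, we see that the number of states per unit volume in this
interval is at least $c_d\,\varepsilon^d$, with $c_d>0$ independent of $q$ and
$\lambda$.
\end{rem}

\section{Delocalization of spectral projections}

A spectral gap is an interval whose spectral projection is zero. In a regime of
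Anderson localization the projection is not zero, but it has a rapidly decaying
kernel. We shall show that this, too, is impossible. Write
$\langle x\rangle=\sqrt{1+|x|^2}$.

\begin{thm}\label{th:deloc}
Let $q\in\sL^d_{loc}(\R^d;\R)$, let $P$ be the spectral projection of $H_d$ for
a bounded interval $I$ of positive length, and let $0\le s<\frac12$. Then there
is no constant $C$ such that
\begin{equation}\label{eq:comm}
|(x_jf,Pg)-(Pf,x_jg)|\le C\,\|\langle x\rangle^sf\|\,\|\langle x\rangle^sg\|
\end{equation}
for all $f,g\in C_0^\infty$ and all $j\in\{1,\dots,d\}$.
\end{thm}

\begin{rem}\rm
The exponent $\frac12$ cannot be increased. If $q=0$ and $I=(-1,1)$, then $P$
is the Fourier multiplier $1_{\{|\xi|<1\}}$. The left-hand side of
(\ref{eq:comm}) is then at most $\int_{|\xi|=1}|\hat f||\hat g|\,dS$, so
(\ref{eq:comm}) holds for every $s>\frac12$ by the trace theorem.
\end{rem}

\noindent{\bf Proof of Theorem \ref{th:deloc}.}
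Suppose that (\ref{eq:comm}) holds. By (\ref{eq:blocks}) we may replace $H_d$
by $T_q$, and we may assume that $I$ has end points $\pm\mu$, $\mu>0$. The
projection $P$ commutes with right multiplication by constants, because $T_q$
does. By the spectral theorem,
\begin{equation}\label{eq:artgap}
\|(T_q+2\mu P)f\|\ge\mu\|f\|\qquad(f\in\Dom(T_q)).
\end{equation}
The estimate (\ref{eq:comm}) extends to $f,g\in{\mathcal X}$. For $g=fe_j$,
its left-hand side equals $2|(Pf,x_jfe_j)|$. Summing over $j$ and using
H\"older's inequality, we find
\begin{equation}\label{eq:Pfx}
2|(Pf,fx)|\le dC\,(1+\||x|f\|^2)^s\qquad(f\in{\mathcal X},\ \|f\|=1).
\end{equation}

Let $0<\kappa\le\mu/2$, and let $q_n$ be as in Lemma \ref{lem:comp}. Lemma
\ref{lem:zero}, with $V=q_n+2\mu P$, gives normalized $f_n\in{\mathcal X}$ with
\begin{equation}\label{eq:zm2}
(D+q_n+2\mu P)f_n=-\kappa f_nx .
\end{equation}
Put $\rho_n=\||x|f_n\|$ and take the inner product with $f_nx$. We have
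$(q_nf_n,f_nx)=0$, and $2(Df_n,f_nx)\ge-d$ by (\ref{eq:cross}). Together with
(\ref{eq:Pfx}), this yields
\[
2\kappa\rho_n^2\le C_1(1+\rho_n^2)^s,
\]
where $C_1$ is independent of $n$ and $\kappa$. If $\kappa\rho_n>\mu/2$, then
$\rho_n>1$ and $\mu\rho_n\le2C_1\rho_n^{2s}$. Since $2s<1$, this implies
$\rho_n\le C_2$, again with a constant independent of $n$ and $\kappa$. We now
fix $\kappa$ so small that $\kappa C_2\le\mu/2$. Then $\kappa\rho_n\le\mu/2$
for all $n$.

By this bound and (\ref{eq:zm2}), Lemma \ref{lem:comp} applies. It produces
$f\in\Dom(T_q)$ with $\|f\|=1$ and $\|(T_q+2\mu P)f\|\le\mu/2$, contrary to
(\ref{eq:artgap}).
$\;\blacksquare$

\medskip

For random potentials, Theorem \ref{th:deloc} excludes strong dynamical
localization on every interval, with no assumption of ergodicity or
independence. Let $\chi_m$ be the indicator function of the unit cube centred
at $m\in\Z^d$.

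\begin{cor}\label{cor:random}
Let $q$ be a random potential with values in $\sL^d_{loc}(\R^d;\R)$, such that
$H_d$ is a measurable family of operators. Let $I$ and $P$ be as in Theorem
\ref{th:deloc}, and let $N>d(d+1)$. Then
\[
\sup_{m,n\in\Z^d}\langle m-n\rangle^N\,{\mathbb E}\,\|\chi_mP\chi_n\|=\infty .
\]
\end{cor}

\noindent{\bf Proof.}
Suppose that the supremum is finite. Put $p_{mn}=\|\chi_mP\chi_n\|$, so that
$p_{mn}=p_{nm}\le1$, and $S_m=\sum_n(1+|m-n|)p_{mn}$. Choose $r$ and $s$ with
$d<r<N/(d+1)$ and $d/r<2s<1$. Since $p_{mn}^r\le p_{mn}$, Minkowski's
inequality gives $\sup_m{\mathbb E}S_m^r<\infty$. Hence
$\sum_m\langle m\rangle^{-2sr}S_m^r<\infty$ almost surely, and so
$S_m\le C\langle m\rangle^{2s}$ with an almost surely finite $C$.

Decompose $f=\sum\chi_mf$ and $g=\sum\chi_ng$ on the left-hand side of
(\ref{eq:comm}). In the $(m,n)$ term we may replace $x_j$ by $x_j-m_j$. The
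left-hand side is therefore at most
\[
\sum_{m,n}(1+|m-n|)p_{mn}\|\chi_mf\|\|\chi_ng\|
\le\Big(\sum_mS_m\|\chi_mf\|^2\Big)^{1/2}
\Big(\sum_nS_n\|\chi_ng\|^2\Big)^{1/2}.
\]
Thus (\ref{eq:comm}) holds almost surely, contradicting Theorem
\ref{th:deloc}.
$\;\blacksquare$

\section{A spectral gap in three dimensions}

It remains to consider potentials in $\sL^2_{loc}(\R^3)$ which are not in
$\sL^3_{loc}$. A Coulomb singularity with coupling constant greater than
$\sqrt3/2$ is known to destroy essential self-adjointness; see
\cite[Chapter 4]{Tha}. We show that a lattice of such singularities can also
produce a gap.

\begin{thm}\label{th:gap}
Let
\[
q(x)=\sum_{m\in\Z^3}\frac{1_{\{|x-m|<1/2\}}}{|x-m|},
\]
so that $q$ is periodic and belongs to $\sL^p_{loc}(\R^3)$ for every $p<3$.
Then there is $c>0$ such that $\|H_3f\|\ge c\|f\|$ for all $f\in\Dom(H_3)$.
Moreover, $H_3$ has a self-adjoint extension with no spectrum in $(-c,c)$.
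\end{thm}

\noindent{\bf Proof.}
As $q$ is even, the reflection $x\mapsto-x$ interchanges the two blocks in
(\ref{eq:blocks}). For the first assertion it is thus enough to prove that
$\|f\|\le C\|F\|$, where $f\in C_0^\infty(\R^3;\HH)$ and $F=(D+q)f$.

\smallskip
\noindent{\it Step 1. An estimate near one singularity.}

Let $B=\{|x|<\frac12\}$, $r=|x|$ and $\omega=x/r$. Denote by $a(r)$, $b(r)$,
$F_0(r)$ and $F_1(r)$ the mean values of $f$, $\omega f$, $F$ and $\omega F$,
respectively, over the sphere of radius $r$. By the divergence theorem, $Df$
has mean value $b'+2b/r$. Furthermore,
\[
\omega D=-\partial_r+\sum_{j<k}e_je_k(\omega_j\partial_k-\omega_k\partial_j),
\]
and derivatives along rotations have mean value zero. So $\omega Df$ has mean
value $-a'$. For $0<r<\frac12$ we obtain
\[
b'+\frac{2b}r+\frac ar=F_0,\qquad -a'+\frac br=F_1,
\]
or equivalently
\[
\big(r(a+b)\big)'=r(F_0-F_1),\qquad (ra)'=(a+b)-rF_1 .
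\]
The functions $a$ and $b$ are bounded, so both equations can be integrated from
$0$. We use Hardy's inequality $\|r^{-1}\int_0^rh\|\le2\|h\|$ in
$\sL^2(0,\frac12)$. In this space, $rF_0$ and $rF_1$ have norms at most
$\beta:=(4\pi)^{-1/2}\|F\|_{\sL^2(B)}$. Hence $\|a+b\|\le4\beta$ and
$\|a\|\le10\beta$. The latter bound says that
\[
\|a/r\|_{\sL^2(B)}\le10\,\|F\|_{\sL^2(B)} .
\]
The first non-zero eigenvalue of the Laplacian on the unit sphere is $2$, which
gives $\|(f-a)/r\|_{\sL^2(B)}\le2^{-1/2}\|\nabla f\|_{\sL^2(B)}$. Therefore
\begin{equation}\label{eq:ball}
\|qf\|_{\sL^2(B)}\le2^{-1/2}\|\nabla f\|_{\sL^2(B)}+10\,\|F\|_{\sL^2(B)} .
\end{equation}

\smallskip
\noindent{\it Step 2. Summation over the lattice.}

The balls $B+m$ are disjoint, and (\ref{eq:ball}) holds on each of them. By
Minkowski's inequality, $\|qf\|\le2^{-1/2}\|\nabla f\|+10\|F\|$. Since
$\|\nabla f\|=\|Df\|\le\|F\|+\|qf\|$, we conclude that
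\[
\|\nabla f\|\le38\|F\|,\qquad\|qf\|\le37\|F\| .
\]
On the unit cube $K\supset B$, Poincar\'e's inequality gives
$\|f\|_{\sL^2(K)}\le C(\|\nabla f\|_{\sL^2(K)}+\|f\|_{\sL^2(B)})$. As $q\ge2$
on $B$, summing over the translates of $K$ yields
$\|f\|\le C(\|\nabla f\|+\|qf\|)\le C'\|F\|$.

\smallskip
\noindent{\it Step 3. The extension.}

The operator $cH_3^{-1}$ is a symmetric contraction defined on the closed range
of $H_3$. By Krein's theorem \cite{Kre}, a symmetric contraction defined on a
closed subspace extends to a self-adjoint contraction on the whole space. Let
$G$ be such an extension. Its range contains the dense subspace $\Dom(H_3)$, so
$G$ is injective. Then $cG^{-1}$ is a self-adjoint extension of $H_3$ whose
inverse has norm at most $1/c$.
$\;\blacksquare$

\begin{rem}\rm
Replacing $q(x)$ by $tq(tx)$ multiplies the width of the gap by $t$, so the gap
can be made arbitrarily wide. Theorem \ref{th:gap} shows that $\sL^3$ cannot be
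replaced by $\sL^p$, $p<3$, in Theorem \ref{th:main} or Theorem \ref{th:spec}.
It does not assert that every extension has a gap. We do not know whether a
gap can occur for some $q\in\sL^2_{loc}(\R^3)\setminus\sL^3_{loc}(\R^3)$ for
which $H_3$ is itself self-adjoint.
\end{rem}

\end{document}
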